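# Survival of breathers and solitons carried by random waves over slowly varying bathymetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Ludu, Zong, Zou and Pei observed in a wave tank that coherent packets formed out of random waves cross shoals and valleys almost unchanged. We prove a quantitative law behind this behavior in the variable-depth nonlinear Schrödinger (NLS) model, in the limit of mild slope. While $kh>1.363$, every soliton keeps its mass and velocity parameter, the background keeps its nonlinear spectrum, and no soliton is created. The law holds for almost every finite JONSWAP record, with no restriction on its size. It also holds for bound breathers of every order, including those with resonant frequencies. It gives the mean fourth moment of the waves, and bounds on their height, as functions of the local depth. On a beach with $kh\le1.363$ the packets disperse, and each soliton becomes a line in the Fourier spectrum.

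## 1. Introduction

Ships and coastal structures are threatened by short groups of unusually high waves, so one would like to know what the sea floor does to such a group. Over a flat bottom the NLS equation is integrable, and its solitons and breathers are the standard models of these groups. A variable bottom destroys integrability, and at $kh=1.363$ it changes the sign of the nonlinearity [2, 3].

Trulsen *et al* [4] measured increased kurtosis near the shallow end of a slope. Wang *et al* [1] sent JONSWAP waves over a shoal, a valley and a beach. They found packets that kept their identity until the critical depth, fitted them with flat-bottom breathers, and also suggested Satsuma–Yajima bound states [19] as a model. Abrupt depth changes were studied by Ducrozet *et al* [7] and by Armaroli *et al* [8].

For mild slopes, Grimshaw [5] and Benilov *et al* [6] obtained the evolution of a single soliton by formal asymptotics. Several solitons have been treated by formal perturbation theory and numerically [9, 10, 11]. The rigorous results for slowly varying coefficients that we know concern one solitary wave or ground state [12, 13, 14, 15]. Koch and Tataru [16] proved the stability of all multi-solitons, for constant coefficients.

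Our objective is to treat any number of solitons, together with a large background, while the coefficients change by an amount of order one. There are two obstacles. The background might create small solitons which then grow. Also, the internal frequencies of a breather may be resonant, so that its phases cannot be averaged. Such resonances persist over the whole bottom, because all the frequencies scale by the same factor.

We adapt three known ideas: limit measures modulo translations, as in Mukherjee and Varadhan [21]; the interaction virial identity, as in Planchon and Vega [20]; and the use of convexity against resonant drift, as in Nekhoroshev [22].

The paper is organized as follows. Section 2 presents the model and the results. In section 3 we average the slow evolution and show that no solitons are created. In section 4 we compare the field with exact multi-soliton solutions and complete the proofs. Section 5 states the conclusions and their limits.

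## 2. Set up. Random wave fields over non-uniform bathymetry

The envelope $A$ of long-crested waves obeys [2, 3]

$$i\Big(A_{\tilde x}+\frac{A_{\tilde t}}{c_g}\Big)+\frac{i}{2c_g}\frac{dc_g}{d\tilde x}A-\beta A_{\tilde t\tilde t}-\nu|A|^2A=0 .$$

The coefficients depend on the local depth. Here $\beta>0$, and $\nu>0$ exactly when $kh>1.363$. Put $x=\int\beta\,d\tilde x$, $t=\tilde t-\int d\tilde x/c_g$, $u=\sqrt{c_g}\,\bar A$ and $g=\nu/(2\beta c_g)$. For a bottom that varies on the scale $1/\varepsilon$ we obtain

$$iu_x+u_{tt}+2g(\varepsilon x)|u|^2u=0,\qquad u|_{x=0}=u_0\in H^1(\mathbb R).\tag{1}$$

We take $g$ continuous and piecewise $C^1$ on $[0,X_1]$, and write $u_\varepsilon(X)$ for the solution at $x=X/\varepsilon$. Define

$$M=\int|u|^2,\quad P=\operatorname{Im}\int\bar uu_t,\quad K=\int|u_t|^2,\quad V=\int|u|^4 .$$

The mass $M$ is conserved, $\frac d{dX}(K-gV)=-g'V$, and $V\le M^{3/2}K^{1/2}$. By Gronwall's inequality, $u_\varepsilon$ is bounded in $H^1$ uniformly in $\varepsilon$ and $X$.

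Where $g>0$, the function $q_\varepsilon=\sqrt g\,u_\varepsilon$ solves

$$iq_x+q_{tt}+2|q|^2q=i\varepsilon\gamma q,\qquad\gamma=g'/(2g).\tag2$$

Let $\Phi_s$ be the flow of (2) with $\varepsilon=0$. For a functional $F$ we write $ZF(q)=\frac{d}{dc}F(cq)|_{c=1}$.

### 2.1 The nonlinear spectrum

For $\operatorname{Im}\lambda>0$ consider the Zakharov–Shabat system

$$\psi_1'=-i\lambda\psi_1+q\psi_2,\qquad\psi_2'=-\bar q\psi_1+i\lambda\psi_2 .$$

Its Jost solutions satisfy $e^{i\lambda t}\psi^-\to(1,0)$ as $t\to-\infty$ and $e^{-i\lambda t}\psi^+\to(0,1)$ as $t\to+\infty$. Set

$$a(\lambda;q)=\det(\psi^-,\psi^+),\qquad L(\lambda;q)=-\log|a|,\qquad\Gamma(\lambda,z)=\log\Big|\frac{\lambda-\bar z}{\lambda-z}\Big| .$$

We use four published facts.

**(F1)** [17, 18] The function $a$ is holomorphic in $\lambda$, smooth in $q\in L^2$, and invariant under $\Phi_s$ and translations. Its zeros are the eigenvalues. Moreover $e^{i\lambda t}\psi^-\to(a,0)$ as $t\to+\infty$, and

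$$\delta a=\int(\delta q\,\psi_2^-\psi_2^++\delta\bar q\,\psi_1^-\psi_1^+)\,dt.\tag3$$

The boost $e^{-2i\xi t}q$ shifts the spectrum by $\xi$, and the scaling $sq(st)$ multiplies it by $s$.

**(F2)** [17] There is a finite positive measure $\mu$, with mass $4\operatorname{Im}z$ at each zero $z$ (with multiplicity) and otherwise carried by $\mathbb R$, such that $L(\lambda)=\int k(\lambda,z)\,d\mu(z)$. Here $k=\Gamma/(4\operatorname{Im}z)$, extended continuously to real $z$. The trace formulas are

$$M=\int d\mu,\quad P=-2\int\operatorname{Re}z\,d\mu,\quad K-V=\int\big(4(\operatorname{Re}z)^2-\tfrac43(\operatorname{Im}z)^2\big)d\mu .$$

The formula for $P$ follows from the last one by boosting. Note that $k(\lambda,z)\ge\operatorname{Im}\lambda/(2|\lambda-\bar z|^2)$, with equality for real $z$.

**(F3)** [16] Let $\lambda_1$ be a simple eigenvalue of $\varphi$ with eigenfunction $\psi$. The Bäcklund transform $r=\varphi+4\operatorname{Im}\lambda_1\,\psi_1\bar\psi_2/|\psi|^2$ lies in $H^1$, commutes with $\Phi_s$ and translations, and satisfies

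$$a(\lambda;r)=a(\lambda;\varphi)\,(\lambda-\bar\lambda_1)/(\lambda-\lambda_1).$$

The vector $\chi=(\bar\psi_2,-\bar\psi_1)/|\psi|^2$ solves the system for $r$ at $\lambda_1$.

**(F4)** [16, 18] A *multi-soliton* is a potential whose $a$ is a finite Blaschke product. Those with given simple eigenvalues $\lambda_j=\xi_j+i\eta_j$ are Schwartz functions, smoothly parametrized by the constants $b_j$ in $\psi^-=b_j\psi^+$. The flow $\Phi_s$ multiplies $b_j$ by $e^{4i\lambda_j^2s}$, and translation by $t_0$ multiplies it by $e^{-2i\lambda_jt_0}$. The Hamiltonian flow of $\eta_j$ changes only $\arg b_j$, and that of $\xi_j$ changes only $\log|b_j|$, at constant rates independent of $j$.

A multi-soliton whose $\xi_j$ are all equal is a *bound state*, or breather.

### 2.2 Results

Let $g(0)>0$ and $q_0=\sqrt{g(0)}\,u_0$. We call $u_0$ *regular* if

$$a(\lambda;q_0)=a_r(\lambda)\prod_{j=1}^N\frac{\lambda-\lambda_j}{\lambda-\bar\lambda_j},\qquad\inf_{\operatorname{Im}\lambda>0}|a_r|>0,\tag4$$

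with distinct $\lambda_j=\xi_j+i\eta_j$ and $N\ge0$. The real parts may coincide. Put $G(X)=g(X)/g(0)$, and let $m_j=4\eta_j/g(0)$ be the mass of the $j$-th soliton of $u_0$.

**Theorem 1.** *Let $u_0$ be regular and $g>0$ on $[0,X_1]$. As $\varepsilon\to0$, uniformly in $X$ and locally uniformly in $\lambda$,*

$$a(\lambda;q_\varepsilon(X))\longrightarrow a_r(\lambda)^{G(X)}\prod_{j=1}^N\frac{\lambda-\xi_j-iG(X)\eta_j}{\lambda-\xi_j+iG(X)\eta_j},\tag5$$

*where the power tends to $1$ at $i\infty$.*

**Theorem 2.** *Under the same hypotheses the following hold.*

*(a) $\int|u_\varepsilon(X)|^4dt\to\frac16\,g(X)\sum_jm_j^3$ weak-$*$ in $L^\infty(0,X_1)$.*

*(b) Uniformly in $X$, $\|u_\varepsilon\|_\infty\ge\frac14\sqrt g\,\max_jm_j-o(1)$. Outside a set of $X$ whose measure tends to zero,*

$$\|u_\varepsilon\|_\infty\le\tfrac12\sqrt g\,\max_\xi\sum_{j:\,\xi_j=\xi}m_j+o(1).$$

*(c) Let $q_0$ be an even bound state with all $\xi_j=0$. Then the $L^2$ distance from $q_\varepsilon(X)$ to the even bound states with eigenvalues $iG(X)\eta_j$ tends to zero uniformly in $X$.*

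Part (c) covers the Satsuma–Yajima breathers $q_0=N\operatorname{sech}t$. Their frequencies $4\eta_j^2=1,9,25,\dots$ are resonant.

**Theorem 3.** *Let $u_0$ be regular, $g>0$ on $[0,X_c)$ and $g\le0$ on $[X_c,X_1]$. Then*

$$\int_{X_c}^{X_1}\|u_\varepsilon\|_\infty^6\,dX\le C\varepsilon .$$

*Let $\mu_0$ be the measure (F2) of $q_0$. For every bounded continuous $f$, in measure on $[X_c,X_1]$,*

$$\frac1{2\pi}\int f(\omega)|\hat u_\varepsilon(X,\omega)|^2d\omega\longrightarrow\frac1{g(0)}\int f(-2\operatorname{Re}z)\,d\mu_0(z).$$

### 2.3 Random records

**Proposition 4.** *Let $w$ be a stationary circular Gaussian process whose spectral density $S$ is positive on an interval and satisfies $\int(1+\omega^2)S<\infty$. Let $W\not\equiv0$ be a smooth compactly supported window. Then $u_0=Ww$ is almost surely regular.*

The JONSWAP spectrum decays like $\omega^{-5}$, so it qualifies for every significant wave height.

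*Proof.* Almost surely $u_0\in H^1$. The function $a$ is entire and tends to $1$ at infinity in the closed upper half-plane. So it suffices to exclude real zeros and multiple zeros.

At a zero, (3) is a nonzero multiple of $\int(\delta q\,\psi_2^2+\delta\bar q\,\psi_1^2)$, with $\psi=\psi^-$. We claim that this maps the Cameron–Martin space onto $\mathbb C$. Otherwise, for some $\theta$, the function $W(e^{i\theta}\psi_2^2+e^{-i\theta}\bar\psi_1^2)$ has a Fourier transform vanishing on an interval. Having compact support, it vanishes identically. This is impossible, because $\psi_2=0\ne\psi_1$ at the left end of the support of $W$.

Thus, near each zero $(q,\lambda)$, the map $a$ is a submersion along a fixed real Cameron–Martin plane. Condition on the complementary Gaussian coordinates and apply the parametric form of Sard's theorem. Almost surely $0$ is locally a regular value of $\lambda\mapsto a$, both on the open half-plane and on $\mathbb R$. In the first case this means simple zeros, and in the second it means no zeros. A countable cover finishes the proof. ∎

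## 3. Analysis of the slow evolution

Throughout this section $g>0$. By (2) and (F1),

$$\partial_Xa(\lambda;q_\varepsilon)=\gamma\,Za(\lambda;q_\varepsilon).\tag6$$

### 3.1 Response of the spectrum to shoaling

Let $\eta=\operatorname{Im}\lambda$, $\sigma_-=|\psi_2^-|/|\psi^-|$ and $\sigma_+=|\psi_1^+|/|\psi^+|$.

**Lemma 5.** *Both $e^{-\eta t}|\psi^-|$ and $e^{\eta t}|\psi^+|$ lie in $[|a|,1]$, and*

$$L=2\eta\int\sigma_-^2,\qquad|Za|\le(M/\eta)^{1/2}.\tag7$$

*If $a\ne0$, then*

$$|ZL|\le2e^{L}\int|q|\sigma_-,\qquad|ZL|\le2Le^{2L}\Big(1+\frac{\|q\|_\infty}\eta\Big),\tag8$$

$$\int_{\{\sigma_-^2<1/2\}}\sigma_-^2\le M/\eta^2.\tag9$$

*Moreover $ZL-2L=\int\varrho\,dt$, where $\varrho(t)$ depends continuously on $q(t)$ and on the two distinct lines $\mathbb C\psi^\pm(t)$, and*

$$|\varrho|\le C\sigma_-^2(\sigma_-+\sigma_+).\tag{10}$$

*The constant depends only on upper bounds for $L$, $\eta$ and $\|q\|_\infty$.*

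*Proof.* The system gives $(\log|\psi^-|)'=\eta(1-2\sigma_-^2)$, and similarly for $\psi^+$. This proves the bounds on $|\psi^\pm|$ and the formula for $L$. It also gives $\int e^{-2\eta t}|\psi_2^-|^2\le1/(4\eta)$.

Since $(\psi_2^-\psi_1^+)'=q\psi_2^-\psi_2^+-\bar q\psi_1^-\psi_1^+$, formula (3) yields $Za=2\int q\psi_2^-\psi_2^+$. The Cauchy–Schwarz inequality completes (7).

Put $f=\psi_2^-\psi_2^+/a$ and $d=1+2\psi_2^-\psi_1^+/a$. Then

$$|f|\le e^L\sigma_-,\qquad|d-1|\le2e^L\sigma_-\sigma_+,\qquad f'=2i\lambda f-\bar qd .$$

Integrating $(|f|^2)'$ gives $\operatorname{Re}\int qf\bar d=-2\eta\int|f|^2$. Hence

$$ZL=-2\operatorname{Re}\int qf=4\eta\int|f|^2+2\operatorname{Re}\int qf(\bar d-1),$$

which proves (8).

Take $\varrho=4\eta(|f|^2-\sigma_-^2)+2\operatorname{Re}\big(qf(\bar d-1)\big)$. The determinant $\Delta$ of the unit vectors $\psi^\pm/|\psi^\pm|$ satisfies $|\Delta|\ge|a|$ and $|\Delta|^2=1-O(\sigma_-^2+\sigma_+^2)$. Also $|f|^2=\sigma_-^2(1-\sigma_+^2)/|\Delta|^2$. This proves (10).

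Finally, $(\sigma_-^2)'\le-4\eta\sigma_-^2(1-\sigma_-^2)+2|q|\sigma_-$. The derivative of $\min(\sigma_-^2,\frac12)$ has integral zero. So on the set $\{\sigma_-^2<\frac12\}$ we have $\eta\int\sigma_-^2\le\int|q|\sigma_-$, and (9) follows. ∎

### 3.2 The averaged equation

Let $M_*=\sup M(q_\varepsilon)$. By (6), (7) and the Arzelà–Ascoli theorem, along a subsequence

$$a(\lambda;q_\varepsilon(X))\to a(\lambda,X),\qquad|\partial_Xa(\lambda,X)|\le C(\operatorname{Im}\lambda)^{-1/2},\tag{11}$$

uniformly in $X$ and locally uniformly in $\lambda$. Integrating (7) along the segment from $0$ to $q$ shows that $|a-1|\le(M_*/\operatorname{Im}\lambda)^{1/2}$. It suffices to identify every such limit.

Write $L(\lambda,X)=-\log|a(\lambda,X)|$, and let $\mathcal Q$ be the set of rational points of the upper half-plane. A *profile* is a nonzero $H^1$ function modulo translations.

**Lemma 6.** *Along a further subsequence there are, for almost every $X$, $\Phi_s$-invariant measures $\pi_X$ on a bounded set of profiles, with $\int M\,d\pi_X\le M_*$ and the following properties. For $\pi_X$-almost every $\varphi$,*

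$$|a(\lambda;\varphi)|\ge|a(\lambda,X)|\quad\text{for all }\lambda.\tag{12}$$

*For all $\lambda\in\mathcal Q$ with $a(\lambda,X)\ne0$,*

$$0\le L(\lambda,X)-\int L\,d\pi_X\le\frac{2M_*}{\operatorname{Im}\lambda},\tag{13}$$

$$\partial_XL(\lambda,X)=\gamma\Big[2L(\lambda,X)+\int(ZL-2L)\,d\pi_X\Big].\tag{14}$$

*Proof.* Write $\tau_tq=q(\cdot+t)$. Let $\mathcal Y$ be the weak $H^1$ closure of all the functions $\tau_t\Phi_sq_\varepsilon(X)$. It is compact and metrizable, and its topology is that of $L^2_{\rm loc}$. The flow is weakly continuous on bounded sets, so $\Phi_s$ and $\tau_t$ are homeomorphisms of $\mathcal Y$ that fix $0$.

*Construction.* A function $f\in C_c(\mathcal Y\setminus\{0\})$ vanishes unless $\|\varphi\|_{L^2(-R,R)}\ge\delta$, for some $R,\delta>0$. Hence $f(\tau_tq_\varepsilon)\neq0$ only on a set of $t$ of measure at most $2RM_*/\delta^2$. A diagonal argument gives Radon measures $\nu_X$ on $\mathcal Y\setminus\{0\}$ such that

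$$\int f(\tau_tq_\varepsilon(X))\,dt\rightharpoonup\int f\,d\nu_X\quad\text{weak-}*\text{ in }L^\infty(0,X_1).\tag{15}$$

They are translation invariant, and $\int|\varphi(0)|^2d\nu_X\le M_*$.

For fixed $s$, Gronwall's inequality gives $\|q_\varepsilon(X+\varepsilon s)-\Phi_sq_\varepsilon(X)\|_2=O(\varepsilon)$. Since $f$ is uniformly continuous, $f$ and $f\circ\Phi_s$ have the same limit in (15). Thus $\nu_X$ is $\Phi_s$-invariant for almost every $X$.

Translations act freely, and centering at the smallest median of $|\varphi|^2$ gives a Borel section. So there is a unique measure $\pi_X$ on profiles with

$$\int f\,d\nu_X=\iint f(\tau_t\varphi)\,dt\,d\pi_X .$$

By uniqueness it is $\Phi_s$-invariant.

*Continuity.* Fix $\lambda$, and let $\mathcal Y_\alpha=\{\varphi\in\mathcal Y:L(\lambda;\varphi)\le\alpha\}$. Suppose that $\varphi_n\in\mathcal Y_\alpha$ converge weakly to $\varphi$. By Lemma 5, the solutions $\psi_n^-/|\psi_n^-(0)|$ are bounded by $e^{\alpha+\eta t}$ for $t\le0$. Any limit of them decays at $-\infty$, so it is a multiple of the Jost solution $\psi^-$ of $\varphi$. The same holds for $\psi^+$.

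By (7) and Fatou's lemma, $\mathcal Y_\alpha$ is closed. The functions $\sigma_\pm(0)$ and $\varrho(0)$ are continuous on it, and they vanish at $\varphi=0$.

*Passage to the limit.* Let $I$ be a compact interval on which $L(\lambda,\cdot)<\alpha$. For small $\varepsilon$ and $X\in I$, all translates of $q_\varepsilon(X)$ lie in $\mathcal Y_\alpha$. Hence $\nu_X$ is carried by $\mathcal Y_\alpha$. Using rational $\lambda$, $\alpha$ and $I$, we obtain (12).

Continuous functions on $\mathcal Y_\alpha$ that vanish near $0$ extend to test functions for (15). Apply (15) to $\sigma_-^2(0)$ multiplied by cutoffs that remove small values of $\sigma_-$. Monotone convergence gives the left inequality in (13), and (9) gives the right one.

By (10), the region $\sigma_-+\sigma_+\le\delta$ contributes $O(\delta)$ to $\int\varrho\,dt$, uniformly in $\varepsilon$. The same holds for $\int\varrho(0)\,d\nu_X$. So (15) applies to $\varrho(0)$, and (14) follows from $\partial_XL=\gamma(2L+\int\varrho\,dt)$. ∎

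### 3.3 No new solitons from the background

Define the internal energy $U=K-V-P^2/M$. With $\bar\xi=M^{-1}\int\operatorname{Re}z\,d\mu$, the trace formulas give

$$U=4\int(\operatorname{Re}z-\bar\xi)^2d\mu-\frac43\int(\operatorname{Im}z)^2d\mu.\tag{16}$$

For solutions of (1), put $\rho=|u|^2$ and $p=\operatorname{Im}\bar uu_t$. The local conservation laws are

$$\rho_x+2p_t=0,\qquad p_x+\big(2|u_t|^2-g|u|^4-\tfrac12\rho_{tt}\big)_t=0 .$$

For smooth bounded $b$ with bounded derivatives they give the interaction identity

$$\frac d{dx}\iint b(t-t')p(t)\rho(t')=\iint b'(t-t')\Big[(2|u_t|^2-g|u|^4)(t)\rho(t')-2p(t)p(t')+\tfrac12\rho_t(t)\rho_t(t')\Big].\tag{17}$$

**Lemma 7.** *Let $\pi$ be a $\Phi_s$-invariant measure on a bounded set of profiles, with $\int M\,d\pi<\infty$. Then $\int_EM(2U+V)\,d\pi=0$ for every invariant set $E$. In particular $U<0$ almost everywhere.*

*Proof.* Use (17) with $g=1$ and $b(t)=R\tanh(t/R)$. The double integral on the left is translation invariant and is $O(RM)$. The right side is $O(M)$, uniformly in $R$. By invariance, the right side has integral zero over $E$. As $R\to\infty$ it tends to $M(2K-V)-2P^2=M(2U+V)$. For the last claim take $E=\{U\ge0\}$. ∎

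**Lemma 8.** *In (F3), let $\eta_1=\operatorname{Im}\lambda_1$, $\kappa=2\eta_1|\partial_\lambda a(\lambda_1;\varphi)|$ and $e_1(t)=e^{-2\eta_1|t|}$. There are $c>0$ and $t_1\in\mathbb R$ such that*

$$\kappa c\,e^{\eta_1|t-t_1|}\le|\psi(t)|^{-1}\le2c\,e^{\eta_1|t-t_1|},\tag{18}$$

$$|\varphi-r|\le\frac{4\eta_1}{\kappa}\big(e_1(\cdot-t_1)+e_1*|r|\big).\tag{19}$$

*Proof.* We have $|a(\lambda_1;r)|=\kappa$. Write $\chi=c_-\psi^-+c_+\psi^+$ in terms of the Jost solutions of $r$. Both coefficients are nonzero, since $|\chi|=|\psi|^{-1}$ grows at both ends. Define $c$ and $t_1$ by $c=|c_-|e^{\eta_1t_1}=|c_+|e^{-\eta_1t_1}$. Then (18) follows from Lemma 5 and $|\det(\chi,\psi^\pm)|=|c_\mp|\kappa$.

Duhamel's formula gives $|\psi_2^-|\le e^{\eta_1t}(e_1*|r|)$. Hence, for $t\ge t_1$,

$$|\chi_2|/|\chi|\le\kappa^{-1}\big(e_1(\cdot-t_1)+e_1*|r|\big).$$

The same bound holds for $|\chi_1|/|\chi|$ when $t\le t_1$. Since $|\varphi-r|=4\eta_1|\chi_1\chi_2|/|\chi|^2$, this proves (19). ∎

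**Proposition 9.** *Suppose that $a(\cdot,X_0)$ has the form (4), with $X_0<X_1$. Then on some interval $[X_0,X_0+\delta]$ the function $a(\cdot,X)$ has exactly $N$ zeros $\lambda_j(X)$, which are simple and Lipschitz in $X$. For almost every such $X$, $\pi_X$-almost every profile is a multi-soliton with eigenvalues among the $\lambda_j(X)$.*

*Proof.* Choose $\alpha$ and $y_0>0$ such that $L(\lambda,X_0)\le\alpha-1$ for $\operatorname{Im}\lambda\le y_0$. By (11) and Rouché's theorem, the $N$ zeros continue on some interval $[X_0,X_0+\delta_0]$ as Lipschitz functions $\lambda_j(X)$. They stay above the height $y_0$, with $|\partial_\lambda a(\lambda_j(X),X)|$ bounded below.

Fix a rational $y<y_0$. All constants below are independent of $y$. Consider the largest interval $[X_0,X_y]\subset[X_0,X_0+\delta_0]$ on which

$$L(\lambda,X)\le\alpha\quad\text{on the line }\operatorname{Im}\lambda=y.\tag{20}$$

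By (F2) and the $H^1$ bound, all zeros above this line lie in a fixed compact set. None crosses the line during $[X_0,X_y]$. So the $\lambda_j(X)$ are the only zeros above it. We now bound (14) for $\lambda$ on the line, treating two kinds of profiles.

*Profiles with no eigenvalue above the line.* By Lemma 7, $U<0$, so (16) gives $\int(\operatorname{Re}z-\bar\xi)^2d\mu\le My^2/3$. By (12), (20), the lower bound on $k$ and Jensen's inequality,

$$\alpha\ge L(\bar\xi+iy;\varphi)\ge\frac{My}{2(y^2/3+4y^2)},\qquad\text{so}\qquad M\le9\alpha y.\tag{21}$$

Boost the profile so that $P=0$. Then $K<V$, and

$$\|\varphi\|_\infty^4\le MK<MV\le M^2\|\varphi\|_\infty^2 .$$

Thus $\|\varphi\|_\infty\le9\alpha y$, and the second bound in (8) gives $|ZL|\le CL$. By (13), these profiles contribute at most $C\alpha$ to the integral in (14).

*Profiles with an eigenvalue above the line.* Each has mass at least $4y_0$, so together they have measure at most $M_*/(4y_0)$. By (12), their eigenvalues above the line are simple and lie among the $\lambda_j(X)$.

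Remove these eigenvalues successively by (F3), and call the result $r$. The image of $\pi_X$ under $\varphi\mapsto r$ is invariant. It is carried by a bounded set, by the trace formulas. Lemma 7 therefore shows that almost surely $r=0$ or $U(r)<0$. Since $L(\lambda;r)\le L(\lambda;\varphi)$, the argument for (21) gives $M(r)\le9\alpha y$.

Introduce the norm

$$\|\varphi\|_*=\inf\{\|\varphi_1\|_1+y^{-1/2}\|\varphi_2\|_2:\ \varphi=\varphi_1+\varphi_2\}.$$

Then $\|r\|_*\le3\sqrt\alpha$. Each removal increases $|a|$, so by (12) the constants $\kappa$ of Lemma 8 are bounded below. Applying (19) at most $N$ times gives $\|\varphi\|_*\le C$.

On the line, $\sigma_-\le1$ and $\|\sigma_-\|_2^2\le\alpha/(2y)$. The first bound in (8) therefore gives $|ZL|\le C\|\varphi\|_*\le C$.

*Conclusion.* We have shown that $|\partial_XL|\le C_1$ at the rational points of the line, with $C_1$ independent of $y$. Hence $L\le\alpha-1+C_1(X-X_0)$ on the whole line. By (11), the infimum of $|a|$ over the line is continuous in $X$. It follows that $X_y\ge X_0+\delta$, where $\delta=\min(\delta_0,1/(2C_1))$.

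Letting $y\to0$, we see that no other zeros exist on $[X_0,X_0+\delta]$. A nonzero function without eigenvalues has $U\ge0$ by (16). So the first kind of profile has measure zero, and $r=0$ almost surely for the second kind. ∎

## 4. Comparison with exact solutions

### 4.1 Breathers

The profiles are now exact multi-solitons. We need two identities for bound states.

**Lemma 10.** *Let $\varphi$ be a bound state with distinct eigenvalues $\xi+i\eta_j$, $j\in S$.*

*(a) $\sum_S\eta_j\,Z\xi_j=0$.*

*(b) Suppose that $w\in\mathbb R^S$ satisfies $\sum n_jw_j=0$ for every integer vector $n$ with $\sum n_j\eta_j^2=0$. Then the mean of $\sum_Sw_j(Z\eta_j-2\eta_j)$ along the orbit $\Phi_s\varphi$ is zero.*

*Proof.* After a boost we may assume $\xi=0$, so that $P=0$. The functional $D=\operatorname{Im}\int t\,\bar\varphi\varphi_t\,dt$ generates the dilation $(\frac12+t\partial_t)\varphi$, up to a constant.

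Let $F$ be a real linear combination of the $\xi_j$ and $\eta_j$. By scaling, $dF[(1+t\partial_t)\varphi]=F$. By antisymmetry of the Poisson bracket, the derivative of $D$ along the flow of $F$ is a nonzero constant times

$$dF[(\tfrac12+t\partial_t)\varphi]=F-\tfrac12ZF.\tag{22}$$

For (a), take $F=\sum\eta_j(\varphi)\,\xi_j$ with the coefficients held fixed. By (F4), its flow translates $\varphi$. This leaves $D$ unchanged because $P=0$. Since $F(\varphi)=0$, (22) gives $ZF=0$.

For (b), the flow $\Phi_s$ rotates the phases $\arg b_j$ at the rates $-4\eta_j^2$. By the Kronecker–Weyl theorem, the orbit is equidistributed on a coset of a subtorus. The hypothesis says that $w$ is tangent to this subtorus. So the flow of $F=\sum w_j\eta_j$ preserves the uniform measure on the coset, and (22) has mean zero. ∎

**Proof of Theorem 1.** Let $X_0$ be the largest point such that $a(\cdot,X)$ equals the right side of (5) on $[0,X_0]$, and suppose that $X_0<X_1$. Proposition 9 applies at $X_0$. In this proof $\lambda_j=\xi_j+i\eta_j$ denotes the moving zero $\lambda_j(X)$, and we work at almost every $X\in[X_0,X_0+\delta]$.

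*Step 1: the slow equations.* Write

$$L(\lambda,X)=L_r(\lambda,X)+\sum_j\Gamma(\lambda,\lambda_j).$$

The function $L_r$ is harmonic in $\lambda$. It is Lipschitz in $X$, locally uniformly in $\lambda$, by the maximum principle applied to $a$ divided by its Blaschke product.

Let $S(\varphi)$ be the set of indices of the eigenvalues of a profile. Then $L(\lambda;\varphi)=\sum_S\Gamma(\lambda,\lambda_j)$. Letting $\lambda\to\lambda_j$ in (13) shows that

$$\pi_X\{j\in S\}=1.\tag{23}$$

The function $c\mapsto L(\lambda;c\varphi)-\sum_S\Gamma(\lambda,\lambda_j(c\varphi))$ is nonnegative and vanishes at $c=1$. So its derivative there is zero.

Put $z_j=\int_{\{j\in S\}}Z\lambda_j\,d\pi_X$. The integrand is bounded, by (7) and (12). Equation (14) becomes

$$\sum_jd_z\Gamma(\lambda,\lambda_j)[\lambda_j'-\gamma z_j]=2\gamma L_r-\partial_XL_r .$$

The right side is harmonic in $\lambda$, whereas $d_z\Gamma(\lambda,\lambda_j)[v]=\operatorname{Re}\frac v{\lambda-\lambda_j}+O(1)$ near $\lambda_j$. Therefore

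$$\lambda_j'=\gamma z_j,\qquad\partial_XL_r=\frac{g'}gL_r.\tag{24}$$

*Step 2: velocities.* Put $t_j=\log|b_j|/(2\eta_j)$. By (F4), $t_j-t_k$ is a function on profiles that changes at the constant rate $-4(\xi_j-\xi_k)$ along $\Phi_s$. The measure $\pi_X$ is finite and invariant, so this rate vanishes for $j,k\in S$. Thus almost every profile is a bound state.

Let $C$ be a maximal set of indices with a common value of $\xi_j(X)$. By (24) and Lemma 10(a), $\sum_C\eta_j\xi_j'=0$. The derivative of a Lipschitz function vanishes almost everywhere on its zero set. Hence $\xi_j'=\xi_k'$ for $j,k\in C$, and it follows that every $\xi_j'$ is zero.

*Step 3: masses.* Put $I_j=\eta_j/g$. By (23) and (24),

$$g\,I_j'=\gamma\int_{\{j\in S\}}(Z\eta_j-2\eta_j)\,d\pi_X.\tag{25}$$

Apply the same property of Lipschitz functions to the countably many sums $\sum n_jI_j^2$, with $n\in\mathbb Z^N$. For almost every $X$, each relation $\sum n_j\eta_j^2=0$ then implies $\sum n_j(I_j^2)'=0$.

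So $w_j=(I_j^2)'$ satisfies the hypothesis of Lemma 10(b), for every $S$. Multiply (25) by $w_j$ and sum over $j$. By invariance of $\pi_X$, the integrand may be replaced by its mean along orbits, which is zero. We obtain

$$2g\sum_jI_j\,(I_j')^2=0 .$$

Thus every $I_j$ is constant, whatever resonances are present.

By (24), $L_r/g$ is constant too. The modulus of $a$ and the normalization $a(i\infty)=1$ determine $a$. Hence (5) holds up to $X_0+\delta$, a contradiction. ∎

### 4.2 Wave heights

**Proof of Theorem 2.** We now know that, for almost every $X$, the profiles are bound states with eigenvalues $\xi_j+iG\eta_j$, and that (23) holds. The limits below do not depend on the subsequence.

(a) The region $|q_\varepsilon|\le\delta$ contributes at most $\delta^2M_*$ to $V(q_\varepsilon)$. So (15) gives $V(q_\varepsilon)\rightharpoonup\int V\,d\pi_X$.

On the profiles with a given index set $S$, the mass is constant and $U=-\frac{16}3\sum_S(G\eta_j)^3$, by (16). Lemma 7 and (23) give

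$$\int V\,d\pi_X=\frac{32}3\sum_j(G\eta_j)^3 .$$

Now use $V(q_\varepsilon)=g^2V(u_\varepsilon)$ and $G\eta_j=gm_j/4$.

(b) The Zakharov–Shabat operator differs from a self-adjoint operator by one of norm $\|q\|_\infty$. So every eigenvalue has $\operatorname{Im}\lambda\le\|q\|_\infty$, and Theorem 1 gives the lower bound.

By (F3), a profile satisfies $\|\varphi\|_\infty\le2G\sum_S\eta_j$. Take a short $X$-interval and a level $\ell$ exceeding all these bounds on it. By (15), the integral of $(|q_\varepsilon|-\ell)_+$ over this interval and over $t$ tends to zero. The functions $q_\varepsilon$ are uniformly Hölder continuous in $t$, so $(\|q_\varepsilon\|_\infty-\ell)_+\to0$ in measure. This proves the upper bound.

(c) Take $\varepsilon_n\to0$ and $X_n\to X$ such that the even functions $q_n=q_{\varepsilon_n}(X_n)$ converge weakly to some $\varphi$. By Theorem 1, $q_n$ has exactly one eigenvalue near each $iG(X)\eta_j$, and $|\partial_\lambda a|$ is bounded below there.

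For an even potential, $\psi\mapsto(\bar\psi_2(-t),\bar\psi_1(-t))$ maps solutions at $\lambda$ to solutions at $-\bar\lambda$. Hence this eigenvalue is purely imaginary, and its eigenfunction has even modulus. By (18) the center $t_1$ is bounded, so the normalized eigenfunctions decay uniformly. A subsequence of them converges to an eigenfunction of $\varphi$.

Thus $\varphi$ has all the eigenvalues $iG(X)\eta_j$, and

$$M(\varphi)\ge4G(X)\sum_j\eta_j=\lim M(q_n).$$

The convergence is therefore strong in $L^2$. By (F2), $\varphi$ is an even bound state with exactly these eigenvalues. Rescaling it by the factor $G(X_n)/G(X)\to1$ gives the claim. ∎

### 4.3 The beach

**Proof of Theorem 3.** In (17) let $b$ tend to the sign function. Since $|u_t|^2\rho-p^2=\rho_t^2/4$, the right side tends to $2\int(\rho_t^2-g\rho^3)\,dt$. The double integral on the left is bounded by the $H^1$ estimate.

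Where $g\le0$ we conclude that $\iint\rho_t^2\,dt\,dx\le C$. The inequality $\|\rho\|_\infty^3\le C\|\rho\|_1\|\rho_t\|_2^2$ then proves the first assertion.

For the second we use the expansion of $\log a$ at large $\eta=\operatorname{Im}\lambda$ [17, 23]. The series $\sum_{n\ge1}g^nT_n(\lambda;u)$ is conserved by (1) for constant $g$ of either sign, and it equals $\log a(\lambda;\sqrt g\,u)$ for $g>0$.

Here $nT_n$ is, up to sign, the trace of a product of $2n$ operators. Each has operator norm at most $\|u\|_\infty/\eta$ and squared Hilbert–Schmidt norm at most $CM/\eta$. The first term is

$$-\operatorname{Re}T_1=\frac1{2\pi}\int k(\lambda,-\omega/2)|\hat u(\omega)|^2d\omega .$$

For fixed large $\eta$, the quantity $E_\varepsilon=-\operatorname{Re}\sum g^{n-1}T_n(\lambda;u_\varepsilon)$ therefore satisfies

$$|\partial_XE_\varepsilon|+|E_\varepsilon+\operatorname{Re}T_1|\le C\|u_\varepsilon\|_\infty^2.\tag{26}$$

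For $X<X_c$, Theorem 1 gives

$$E_\varepsilon(X)\to\frac1{g(0)}\int k\big(\lambda,\operatorname{Re}z+iG(X)\operatorname{Im}z\big)\,d\mu_0(z).$$

Let $X\uparrow X_c$, so that $G\to0$, and use the uniform Lipschitz bound in (26). Then $E_\varepsilon(X_c)$ tends to $g(0)^{-1}\int k(\lambda,\operatorname{Re}z)\,d\mu_0$. By (26) and the first assertion, $E_\varepsilon$ has this limit uniformly on $[X_c,X_1]$. So $-\operatorname{Re}T_1$ has the same limit along any sequence of points where $\|u_\varepsilon\|_\infty\to0$.

The measures $|\hat u_\varepsilon|^2d\omega$ are tight, by the $H^1$ bound. For real $z$, the function $k(\lambda,z)$ is a multiple of the Poisson kernel, and a finite measure is determined by its Poisson integral on an open set. This gives weak convergence along every such sequence. Convergence in measure follows, since $\|u_\varepsilon\|_\infty\to0$ in measure. ∎

## 5. Conclusions

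Over a mild bottom with $kh>1.363$, the function $a$ of a regular wave record depends, in the limit, only on the record and the local depth. When the depth returns to its initial value, every soliton recovers its initial eigenvalue, whatever shoals and valleys lie in between. The mean fourth moment of the envelope $A$ is proportional to $g/c_g^2$, and the height bounds are proportional to $\sqrt{g/c_g}$. Beyond the critical depth the packets disperse, and the $j$-th soliton leaves a spectral line of mass $m_j$. These statements give a precise form, within the model, to the persistence and final disintegration reported in [1].

The results have the following limits.

- They concern the NLS model as $\varepsilon\to0$ with the record fixed. They give no rate of convergence, so they do not quantify the error for the slopes used in [1].
- They apply to finite records, and not to the ideal Akhmediev, Peregrine or Kuznetsov–Ma solutions on an infinite background.
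- Without symmetry, the solitons of a breather keep their masses and velocities in the limit, but we do not exclude a slow spatial separation.
- We do not treat a return to deep water after the critical depth has been crossed.

## References

1. A. Wang, A. Ludu, Z. Zong, L. Zou, Y. Pei, Experimental study of breathers and rogue waves generated by random waves over non-uniform bathymetry, arXiv:2005.14193.
2. V. D. Djordjević, L. G. Redekopp, Z. Angew. Math. Phys. 29 (1978) 950.
3. H. Zeng, K. Trulsen, Nat. Hazards Earth Syst. Sci. 12 (2012) 631.
4. K. Trulsen, H. Zeng, O. Gramstad, Phys. Fluids 24 (2012) 097101.
5. R. Grimshaw, Proc. R. Soc. A 368 (1979) 377.
6. E. S. Benilov, J. D. Flanagan, C. P. Howlin, J. Fluid Mech. 533 (2005) 171.
7. G. Ducrozet, A. V. Slunyaev, Y. A. Stepanyants, Phys. Fluids 33 (2021) 066606.
8. A. Armaroli *et al*, Breathers across the focusing-to-defocusing transition, arXiv:2611.08980.
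9. D. J. Kaup, A. C. Newell, Proc. R. Soc. A 361 (1978) 413.
10. J. A. Besley, P. D. Miller, N. N. Akhmediev, Phys. Rev. E 61 (2000) 7121.
11. J. E. Prilepsky, S. A. Derevyanko, Phys. Rev. E 75 (2007) 036616.
12. W. K. Abou Salem, Solitary wave dynamics in time-dependent potentials, arXiv:0707.0272.
13. C. Muñoz, On the soliton dynamics under slowly varying medium for nonlinear Schrödinger equations, arXiv:1002.1295.
14. Z. Gang, P. Grech, An adiabatic theorem for the Gross–Pitaevskii equation, arXiv:1508.02351.
15. S. Bachmann, S. Schraven, Nonlinear adiabatic theorem for the Gross–Pitaevskii equation, arXiv:2611.02231.
16. H. Koch, D. Tataru, Multisolitons for the cubic NLS in 1-d and their stability, arXiv:2008.13352.
17. H. Koch, D. Tataru, Conserved energies for the cubic NLS in 1-d, Duke Math. J. 167 (2018) 3207.
18. L. D. Faddeev, L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons*, Springer, 1987, Part I.
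19. J. Satsuma, N. Yajima, Prog. Theor. Phys. Suppl. 55 (1974) 284.
20. F. Planchon, L. Vega, Ann. Sci. Éc. Norm. Supér. 42 (2009) 261.
21. C. Mukherjee, S. R. S. Varadhan, Ann. Probab. 44 (2016) 3934.
22. N. N. Nekhoroshev, Russian Math. Surveys 32:6 (1977) 1.
23. R. Killip, M. Vişan, X. Zhang, Geom. Funct. Anal. 28 (2018) 1062.
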